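\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\T{\mathbb{T}}
\newcommand\lam{\lambda}
\newcommand\Lam{\Lambda}
\newcommand\Gam{\Gamma}
\newcommand\Om{\Omega}
\newcommand\eps{\varepsilon}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cK{\mathcal{K}}
\newcommand\cM{\mathcal{M}}
\newcommand\cS{\mathcal{S}}
\newcommand\cY{\mathcal{Y}}
\newcommand{\ft}[1]{\widehat{#1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

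\begin{document}

\title[Translates with almost integer gaps]
{Completeness of sequences of translates \\ with almost integer gaps in $L^p(\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lev and Tselishchev proved that if $0\ne\alpha_n\to0$, then the translates of a suitable function by the points $n+\alpha_n$ span $L^p(\R)$ for all $p>1$. We show that it suffices for the gaps, rather than the points, to be almost integer. (i) Every increasing sequence whose gaps are bounded, are not integers, and approach the set of positive integers, admits such a function. The translates can moreover be taken along a subsequence whose ratios stay above $1+\eps_n$, for any prescribed $\eps_n\to0$. (ii) This fails if the gaps are allowed to grow, however slowly. (iii) For $p=2$ no arithmetic is needed: of two termwise distinct asymptotic Delone sequences, at least one admits a complete system of translates.
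\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Wiener \cite{Wie32} described the functions $g$ whose translates span $L^1(\R)$ or $L^2(\R)$: the zero set of $\ft g$ has to be empty in the first case, and of measure zero in the second. Between these exponents there is a sufficient condition due to Beurling \cite{Beu51}, but the zero set alone does not decide the matter \cite{LO11}.

\subsection{}
We are concerned with the companion problem, in which the translations are prescribed and the function may be chosen. A set $\Lam\subset\R$ is \emph{$p$-generating} if the system $\{g(x-\lam)\}$, $\lam\in\Lam$, is complete in $L^p(\R)$ for some $g\in L^p(\R)$. This property passes to larger values of $p$ \cite[Section 12.6]{OU16}. For $p=1$ it is equivalent to infinite Beurling--Malliavin density \cite{BOU06}. For $p>2$ it holds for $\Z$ \cite{AO96}, and in fact for all unbounded sets \cite{FOSZ14}.

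In the remaining range $1<p\le 2$ the integers are not generating. Olevskii \cite{Ole97} discovered that the perturbed integers
\begin{equation}\label{eq:ai}
\lam_n=n+\alpha_n,\qquad 0\ne\alpha_n\to0,
\end{equation}
are nevertheless $2$-generating. Special perturbations were shown to be $p$-generating for all $p>1$ in \cite{OU18a}, \cite{Lev25}.

The work closest to ours is that of Lev and Tselishchev \cite{LT25}, who obtained three results, each valid for all $p>1$. Every sequence \eqref{eq:ai} is $p$-generating. For any positive $\eps_n\to0$ there exists a $p$-generating sequence with ratios larger than $1+\eps_n$ (for $p=2$ see \cite{Ole98}, \cite{NO09}). Finally, there exists a $p$-generating sequence whose gaps take two prescribed incommensurable values.

More recently, Schauder bases of translates were found for $p\ge2$ \cite{FLT26}. For $p=2$ the translations there are produced by the construction and are not prescribed.

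\section{Results}

\subsection{}
We call $\Lam=\{\lam_n\}_{n=1}^\infty$ a \emph{Delone sequence} if the gaps $\lam_{n+1}-\lam_n$ lie between two positive constants. In our main result the points need not be close to the integers, and the gaps need not converge.

\begin{thm}\label{thm:main}
Let $\Lam$ be a Delone sequence such that:
\begin{enumerate}
\item[(A)] for every $\eps>0$, the set of $n$ with $\dist(\lam_{n+1}-\lam_n,\Z)>\eps$ has density zero;
\item[(B)] for every $\tau\in\R$ there is an integer $s\ge0$ such that the set of $n$ with $\lam_n,\dots,\lam_{n+s}\in\Z+\tau$ has density zero.
\end{enumerate}
Then $\Lam$ is $p$-generating for all $p>1$. Moreover, given positive $\eps_n\to0$ and $\mu_0>0$, there are a subsequence $\{\mu_n\}_{n=1}^\infty$ of $\Lam$ with
\begin{equation}\label{eq:sparse}
\mu_{n+1}/\mu_n>1+\eps_n,\qquad n=0,1,2,\dots,
\end{equation}
and one nonnegative function $g$, such that $\{g(x-\mu_n)\}_{n=1}^\infty$ is a complete system in $L^p(\R)$ for every $1<p<\infty$.
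\end{thm}

Condition (B) excludes the obvious obstruction. It holds with $s=1$ if the gaps are not integers, and with $s=0$ if each coset of $\Z$ contains only finitely many terms. Discarding finitely many terms and rescaling if necessary, we obtain:

\begin{cor}\label{cor:ex}
Let $\{m_n\}$ be any increasing sequence of integers with bounded gaps. The conclusion of Theorem~\ref{thm:main} holds in each of the following cases:
\begin{enumerate}
\item[(i)] $\lam_n=m_n+\alpha_n$, where $0\ne\alpha_n\to0$;
\item[(ii)] $\lam_n=m_n+\alpha_n$, where $0\ne\alpha_{n+1}-\alpha_n\to0$;
\item[(iii)] $\lam_{n+1}-\lam_n\in\{a,b\}$, where $a,b>0$, the ratio $a/b$ is irrational, and $b$ occurs on an infinite set of density zero.
\end{enumerate}
\end{cor}

Examples are $\lfloor \sqrt2\,n\rfloor+1/n$ and $n+\sqrt n$. The special case $m_n=n$ of (i) already contains both Theorem 1.1 and Theorem 1.2 of \cite{LT25}. Part (iii) gives an explicit class of sequences with two gaps. It does not give the Schwartz generator which \cite[Theorem 1.3]{LT25} provides for a specially constructed sequence.

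\subsection{}
The result extends to spaces arbitrarily close to $L^1(\R)$. Let $X$ be a Banach space continuously embedded in $L^1_{\rm loc}(\R)$. We call $X$ \emph{admissible} if the Schwartz space $\cS$ is continuously and densely embedded in $X$, translations are isometries of $X$, and
\begin{equation}\label{eq:adm}
\sup\{\|f\|_X : f\in\cS,\ \|f\|_1\le1,\ \|f\|_\infty\le\eps\}\to0,\qquad \eps\to0.
\end{equation}

\begin{thm}\label{thm:X}
Let $\Lam$, $\eps_n$, $\mu_0$ be as in Theorem~\ref{thm:main}, and let $X$ be admissible. Then there are a subsequence $\{\mu_n\}$ of $\Lam$ satisfying \eqref{eq:sparse} and a nonnegative $g\in X$ such that $\{g(x-\mu_n)\}_{n=1}^\infty$ is complete in $X$.
\end{thm}

Among rearrangement invariant spaces in which $\cS$ is dense, this covers exactly those not contained in $L^1(\R)$, and for the others the conclusion is false (Section~\ref{sec:rem}). For exponentially small perturbations of $\Z$, general function spaces were treated in \cite{OU18b}.

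\subsection{}
Boundedness of the gaps cannot be replaced by any weaker bound on their growth.

\begin{thm}\label{thm:sharp}
Let $2\le L_n\to\infty$. There are positive integers $m_n$ with $2\le m_{n+1}-m_n\le L_n$, and a sequence $\alpha_n$ strictly decreasing to zero, such that $\{m_n+\alpha_n\}$ is not $p$-generating for any $p\le2$.
\end{thm}

\subsection{}
For $p=2$, Olevskii's theorem turns out to be a case of a statement that does not involve the integers.

\begin{thm}\label{thm:two}
Let $\{\lam_n\}$ be any Delone sequence and let $0\ne\alpha_n\to0$. Then at least one of the sequences $\{\lam_n\}$, $\{\lam_n+\alpha_n\}$ is $2$-generating.
\end{thm}

By Theorem~\ref{thm:sharp}, the bound on the gaps is sharp here too. We have not been able to decide whether Theorem~\ref{thm:two} holds for $1<p<2$, nor whether positive density of $\{m_n\}$ suffices in Corollary~\ref{cor:ex}(i).

\subsection{}
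The constructions in \cite{LT25} use points of $\Lam$ near long progressions $x+\nu,x+2\nu,\dots$ issuing from a given point $x$. Our hypotheses do not supply these. After the preliminaries of Section~\ref{sec:pre}, we find in Section~\ref{sec:prof} a multidimensional substitute by Ramsey theory, and in Section~\ref{sec:app} we show that it suffices for approximation. Theorems~\ref{thm:main} and~\ref{thm:X} are proved in Section~\ref{sec:main}, Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}, and Theorem~\ref{thm:two} in Section~\ref{sec:two}.

Two ideas in the main proof are borrowed. We modify $\ft g$ by rapidly oscillating nonnegative factors with nonnegative coefficients, as in \cite{LT25}. We also use a nonzero perturbation to raise the multiplicity of a zero, as Olevskii and Ulanovskii do in \cite{OU04}, \cite{OU18b}.

\section{Preliminaries}\label{sec:pre}

\subsection{}
We write $\N=\{1,2,\dots\}$, $\T=\R/\Z$, $T_xf=f(\cdot-x)$ and $\ft f(t)=\int f(x)e^{-2\pi ixt}dx$. The \emph{upper density} of $E\subset\N$ is $\limsup N^{-1}|E\cap[1,N]|$. If it is positive, then the same is true of $qE$ for $q\in\N$, and of some part in any finite partition of $E$.

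\subsection{}\label{sec:weak}
Given a Delone sequence $\Lam$, let $r_0>0$ be a lower bound for its gaps, and let $\cD$ be the family of subsets of $\R$ whose points are at least $r_0$ apart. It is a compact metrizable space under weak convergence: $\Gam_i\to\Gam$ if for all $\eps,R>0$ and all large $i$, each point of either set in $[-R,R]$ is within $\eps$ of the other set.

Let $x_0<\dots<x_s$ be consecutive points of $\Gam\in\cD$. If $t\in\N$ and $\Lam-t$ is close enough to $\Gam$, then there are consecutive terms $\lam_n,\dots,\lam_{n+s}$ as close as we please to $x_0+t,\dots,x_s+t$. The map $t\mapsto n$ is injective and $n=O(t)$. Hence a set of such $t$ of positive upper density yields a set of $n$ of positive upper density.

\subsection{}
The Bernstein space $B_h$ consists of the entire functions with $|F(z)|\le Ce^{2\pi h|\Im z|}$. The least $C$ is the norm $\sup_\R|F|$. Closed balls of $B_h$ are compact under locally uniform convergence. Jensen's formula shows that a nonzero $F\in B_h$ has at most $2\pi ehr+O(\log r)$ zeros in $|z|\le r$ as $r\to\infty$. Therefore
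\begin{equation}\label{eq:jensen}
\text{the zeros of a nonzero $F\in B_h$ in $\N$ have upper density less than $20h$.}
\end{equation}

\subsection{}
Let $G(x)=e^{-\pi x^2}$. Fix an even $\kappa\in\cS$ with $\kappa\ge0$, $\ft\kappa\ge0$, $\kappa(0)=1$ and $\supp\ft\kappa\subset[-1,1]$.

An admissible space $X$ is separable and translation is strongly continuous on it. So for $v\in L^1(\R)$ and $f\in X$ the convolution exists as a Bochner integral, and $\|v*f\|_X\le\|v\|_1\|f\|_X$. Let $\cC_0$ be the set of nonnegative $f\in\cS$ such that $\ft f$ is nonnegative and compactly supported, and let $\cC$ be its closure in $X$. This is a convex cone of nonnegative functions, preserved by convolution with $G$. Convolving $G$ with an approximate identity made of dilates of $\kappa$, we see that $G\in\cC$.

\section{Profiles and a Liouville type lemma}\label{sec:prof}

\subsection{}
For a nonzero $k\in\Z^n$ let $c(k)$ be the value of its last nonzero coordinate, and put
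\[
\Z^n_+=\{k\in\Z^n\setminus\{0\} : c(k)>0\}.
\]
By appending zeros we regard $\Z^n_+$ as a subset of $\Z^{n+1}_+$. The following is a variant of Deuber's theorem \cite{Deu73}.

\begin{lem}\label{lem:ramsey}
Given $r$ and a finite set $K\subset\Z^n_+$, there is $N$ with the following property. For any coloring $\chi$ of $\N$ in $r$ colors there is $\xi\in\{1,\dots,N\}^n$ such that, for $k\in K$, the number $k\cdot\xi$ is positive and its color depends only on $c(k)$.
\end{lem}

\begin{proof}
We may take $K=\Z^n_+\cap[-D,D]^n$ with $D\in\N$. We first prove, by induction on $n$, a weaker version in which $k\cdot\xi$ is required to be positive and to have the color of $k_j\xi_j$, where $k_j$ is the last nonzero coordinate of $k$. This is trivial for $n=1$.

Let $N$ be the bound obtained in dimension $n-1$. Apply van der Waerden's theorem to the coloring $y\mapsto(\chi(y),\chi(2y),\dots,\chi(Dy))$. It gives $x,e\in\N$, bounded in terms of $n,r,D$, such that the numbers $x+ie$, $|i|\le D!\,nDN$, are positive and equally colored. Put $d=D!\,e$. For $1\le c\le D$ and $|m|\le nDN$, the number
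\[
cx+md=c\bigl(x+m(D!/c)e\bigr)
\]
is positive and has color $\chi(cx)$. Let $\xi'$ be given by the induction hypothesis for the coloring $m\mapsto\chi(md)$. Then $\xi=(d\xi',x)$ is as required.

To get the lemma, use the weaker version in dimension $nr^D$, and retain $n$ coordinates $\xi_j$ that have the same vector $(\chi(c\xi_j))_{c\le D}$.
\end{proof}

\begin{definition}
Let $\chi$ map $\N$ into a compact metric space $\cY$. A sequence $(y_c)_{c\in\N}$ in $\cY$ is a \emph{profile} of $\chi$ if for every $n$, every finite $K\subset\Z^n_+$ and every $\eps>0$, there is $\xi\in\N^n$ with $k\cdot\xi>0$ for $k\in K$, such that
\begin{equation}\label{eq:prof}
\dist\bigl(\chi(\nu\,k\cdot\xi),\,y_{c(k)}\bigr)<\eps,\qquad k\in K,
\end{equation}
for a set of $\nu\in\N$ of positive upper density.
\end{definition}

By enlarging $K$ with suitable differences, we can and will always arrange that the coordinates of $\xi$ are distinct, and that the numbers $k\cdot\xi$, $k\in K$, are distinct. The case $n=1$ shows that each neighborhood of $y_c$ contains $\chi(t)$ for a set of $t$ of positive upper density.

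\begin{lem}\label{lem:prof}
The profiles of $\chi$ form a nonempty compact subset of $\cY^\N$, which is mapped into itself by $(y_c)\mapsto(y_{2c})$.
\end{lem}

\begin{proof}
For the invariance, apply the definition to $2K$ and replace $\xi$ by $2\xi$. If a sequence fails the condition for $(n,K,\eps)$, then all nearby sequences fail it for $(n,K,\eps/2)$. So the set of profiles is closed.

Failure persists when $n$ and $K$ are enlarged and $\eps$ is decreased. Hence if there were no profile, then by compactness all sequences would fail for one triple $(n,K,\eps)$. Partition $\cY$ into finitely many cells of diameter less than $\eps$. For each $\nu$, color $t\in\N$ by the cell containing $\chi(\nu t)$ and apply Lemma~\ref{lem:ramsey}. There are finitely many possibilities for $\xi$ and for the colors of the numbers $k\cdot\xi$, so one of them occurs for a set of $\nu$ of positive upper density. Choosing $y_c$ in the corresponding cells, we obtain \eqref{eq:prof}, a contradiction.
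\end{proof}

\subsection{}
The next lemma will let us select one coset of $\Z$, although $\Lam$ may drift through all of them. Let $w=(w_c)_{c\in\N}$ be a sequence of unimodular numbers. A \emph{relation of degree $d$ and type $h$} for $w$ is a vector $E=(E_0,\dots,E_d)$ of functions from $B_h$, not all identically zero, such that
\[
\sum_{j=0}^d E_j(c)\,w_c^{\,j}=0,\qquad c\in\N.
\]

\begin{lem}\label{lem:liou}
Let $\cK$ be a nonempty set of unimodular sequences, compact in the product topology and mapped into itself by $(w_c)\mapsto(w_{2c})$. Suppose that for some $d_0$, every $w\in\cK$ has relations of degree $d_0$ and of arbitrarily small type. Then some $w\in\cK$ is constant on a set of positive upper density.
\end{lem}

\begin{proof}
Dividing a relation by a power of $z$ and by a constant, we can \emph{normalize} it so that $|E(0)|=1$. We attach three integers to each $w\in\cK$. Let $d(w)$ be the least degree in which $w$ has relations of arbitrarily small type. By \eqref{eq:jensen}, $d(w)\ge1$. Let $m(w)$ be the least integer $m\ge40$ such that $w$ has no relation of degree $d(w)-1$ and type $2/m$. Let $C(w)$ be the least integer that bounds the norm of some normalized relation of degree $d(w)$ and type $1/m(w)$.

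The sequences having a normalized relation of given degree and type, with a given bound on the norm, form a closed set. So the three functions are Borel measurable. The doubling map has an invariant Borel probability measure on $\cK$, and some triple $(d,m,C)$ is attained on a set of positive measure. By the Poincar\'e recurrence theorem, there is $w\in\cK$ such that $w$ and $w^{(q)}=(w_{qc})_c$ have this triple for infinitely many powers of two $q$. Put $h=1/m$.

Any two relations $E,E'$ of degree $d$ and type $h$ for one of these sequences are proportional over the field of meromorphic functions. Indeed, there is no relation of degree $d-1$ and type $2h$, so $E_d,E'_d\not\equiv0$ and $E'_dE-E_dE'\equiv0$.

Choose normalized relations $E$ for $w$ and $E^{(q)}$ for $w^{(q)}$, of degree $d$, type $h$ and norm at most $C$. The sequence $w$ also has a relation $E'$ of degree $d$ and type $h/q$. It is proportional to $E$, while $E'(qz)$ is a relation of type $h$ for $w^{(q)}$. Hence $E(z)$ is proportional to $E^{(q)}(z/q)$, that is, all $2\times2$ minors of this pair vanish.

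By Cauchy's estimates, along a subsequence of the $q$ the functions $E^{(q)}(z/q)$ tend to a constant unit vector $a$. Therefore $E(z)=F(z)a$ for a nonzero $F\in B_h$. Whenever $F(c)\ne0$, the number $w_c$ is one of the finitely many roots of $\sum a_jz^j$. By \eqref{eq:jensen} this happens on a set of positive upper density, and the lemma follows.
\end{proof}

\section{The approximation lemma}\label{sec:app}

\subsection{}
Let $V_c$, $c\in\N$, be subsets of a Banach space $\cB$. We call the family $\{V_c\}$ \emph{$h$-complete} if $F=0$ is the only entire function $F:\C\to\cB^*$ such that $\|F(z)\|=O(e^{2\pi h|\Im z|})$ and $F(c)$ annihilates $V_c$ for all $c\in\N$. This property is preserved when $h$ decreases.

For example, let $\cB$ be spanned by one vector $b$, and let $V_c=\{b\}$ for $c\in J$ and $V_c=\emptyset$ otherwise. By \eqref{eq:jensen} this family is $h$-complete if $J$ has upper density at least $20h$.

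\begin{lem}\label{lem:app}
Let $X$ be admissible, let $\cB$ be a closed subspace of $L^1(\R)$, and let $\{V_c\}$ be $h$-complete in $\cB$ for some $h>0$. Let $b\in\cB$, $f_0\in\cC_0$ and $\eta>0$. Then there are $N$, a finite set $K\subset\Z^N_+$, scalars $a_k$ and vectors $v_k\in V_{c(k)}$, $k\in K$, with the following property. For every $\xi\in\N^N$ with distinct coordinates there is $f\in\cC_0$ such that $\supp\ft f\subset\supp\ft f_0$ and
\begin{equation}\label{eq:app}
\|f-f_0\|_X<\eta,\qquad \Bigl\|b*f-\sum_{k\in K}a_k\,T_{k\cdot\xi}(v_k*f)\Bigr\|_X<\eta.
\end{equation}
\end{lem}

It will be essential that the coefficients $a_k$ do not depend on $\xi$.

\subsection{Proof of Lemma~\ref{lem:app}}
Assume, as we may, that $h<1/20$. Put $\phi(m)=\kappa(hm/2)$ for $m\in\Z$, and $A=\sum\phi(m)$. By Poisson's formula the Fourier series with coefficients $\phi(m)$ is nonnegative and vanishes off $[-h/2,h/2]+\Z$. Take $\beta\in\cS$ such that $\ft\beta=1$ on $[-h/2,h/2]$ and $\supp\ft\beta\subset[-h,h]$. The sequence $\rho=\delta_0-\beta|_\Z$ then satisfies $\rho*\phi=0$.

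On $\Z^n$ let $\phi_j$ be the copy of $\phi$ supported on the $j$'th coordinate axis, and put
\[
\gamma_n=\frac1n\sum_{j=1}^n\phi_j,\qquad \rho_n=\rho\otimes\dots\otimes\rho .
\]
Then $\gamma_n$ is even, $\|\gamma_n\|_1=A$, and $\rho_n*\gamma_n=0$.

\subsubsection{}
We claim that if $F:\Z^n\to\cB^*$ is bounded, $\rho_n*F=0$, and $F(k)$ annihilates $V_{c(k)}$ for all $k\in\Z^n_+$, then $F(0)=0$.

We use induction, starting with the trivial case $n=0$, $\rho_0=1$. Fix $k'\in\Z^{n-1}$ and let
\[
H(c)=\bigl(\rho_{n-1}*F(\cdot,c)\bigr)(k'),\qquad c\in\Z.
\]
This sequence is bounded, $H(c)$ annihilates $V_c$ for $c\ge1$, and $\rho*H=0$. The last equality says that the entire function $\sum_m H(m)\beta(z-m)$ coincides with $H$ on $\Z$. Since $|\beta(z)|\le C(1+|z|)^{-2}e^{2\pi h|\Im z|}$, the $h$-completeness gives $H=0$. As $k'$ was arbitrary, $\rho_{n-1}*F(\cdot,0)=0$, and the induction hypothesis applies to $F(\cdot,0)$.

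\subsubsection{}
The dual of $\ell^1(\Z^n;\cB)$ is $\ell^\infty(\Z^n;\cB^*)$. Suppose that an element $U$ of the dual annihilates all the vectors $\gamma_n*(v\delta_k)$ with $k\in\Z^n_+$ and $v\in V_{c(k)}$. Then the claim applies to $F=\gamma_n*U$, so $U$ annihilates $\gamma_n*(b\delta_0)$. By the Hahn--Banach theorem, for any $n$ and $\eps>0$ there is a finite sum
\begin{equation}\label{eq:P}
P=\sum_{i=1}^q a_iv_i\delta_{k_i},\quad k_i\in\Z^n_+,\quad v_i\in V_{c(k_i)},\qquad \|\gamma_n*(b\delta_0-P)\|_1<\eps.
\end{equation}

The points $k_i$ may repeat, and we separate them by doubling the dimension. The argument leading to \eqref{eq:P} is valid in any Banach space. Apply it in $\C$, with $b=1$, to the family given by $V_c=\{1\}$ for $c>c_0$ and $V_c=\emptyset$ otherwise. Increasing $c_0$ successively, we get scalar sequences $P_1,\dots,P_q$ on $\Z^n$ with finite disjoint supports and $\|\gamma_n*(\delta_0-P_i)\|_1<\eps'$, for any prescribed $\eps'>0$. On $\Z^{2n}$ let
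\[
P'=\sum_{i=1}^q P_i\otimes(a_iv_i\delta_{k_i}).
\]
The summands have disjoint supports, and $c((l,k_i))=c(k_i)$ for all $l\in\Z^n$. So $P'$ has the form $\sum_{k\in K}a_kv_k\delta_k$ with $K\subset\Z^{2n}_+$ and $v_k\in V_{c(k)}$. From the identity
\[
b\delta_0-P'=\delta_0\otimes(b\delta_0-P)+\sum_i(\delta_0-P_i)\otimes(a_iv_i\delta_{k_i})
\]
we obtain, for small enough $\eps'$,
\begin{equation}\label{eq:P2}
\|(\gamma_n\otimes\gamma_n)*(b\delta_0-P')\|_1\le A\eps+A\eps'\sum_i\|a_iv_i\|<2A\eps.
\end{equation}

\subsubsection{}
Let $N=2n$ and let $\xi\in\N^N$ have distinct coordinates. Pushing sequences forward by $k\mapsto k\cdot\xi$ respects convolution and does not increase the $\ell^1$ norm. The image of $\gamma_n\otimes\gamma_n$ is $\gamma=\gamma'*\gamma''$, where each factor has the form
\[
\frac1n\sum_j\sum_{m\in\Z}\phi(m)\delta_{m\xi_j},
\]
with $j$ running over $n$ indices. Such a sequence is nonnegative and rapidly decreasing, has a nonnegative Fourier series, and has sum $A$. It equals $1$ at the origin. At any other point it is at most $A/n$, since different $j$ contribute with different $m$. Hence $\|\gamma\|_1=A^2$ and $\|\gamma-\delta_0\|_\infty\le(A^2+A)/n$.

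Put $f=\sum_m\gamma(m)T_mf_0$. Then $f\in\cC_0$, $\supp\ft f\subset\supp\ft f_0$, and
\[
\|f-f_0\|_1\le(A^2+1)\|f_0\|_1,\qquad
\|f-f_0\|_\infty\le\frac{A^2+A}{n}\,\sup_x\sum_m f_0(x-m).
\]
By \eqref{eq:adm}, if $n$ was chosen large enough then the first inequality in \eqref{eq:app} holds for all such $\xi$. The vector in the second inequality equals $\sum_mT_m(u(m)*f_0)$, where $u$ is the image of the sequence in \eqref{eq:P2}. Its norm is at most $2A\eps\|f_0\|_X$, which is less than $\eta$ for small $\eps$. \qed

\section{Completeness of translates with almost integer gaps}\label{sec:main}

In this section we prove Theorem~\ref{thm:X} and deduce Theorem~\ref{thm:main}. Norms without a subscript are taken in $X$.

\subsection{}
The generator will be $g=G*f$ with $f\in\cC$. Put $\Phi_f(x)=(T_xG)*f$. Since $x\mapsto T_xG$ extends to an entire $L^1$-valued function, $\Phi_f$ is an entire $X$-valued function, and
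\begin{equation}\label{eq:der}
\|\Phi_f^{(j)}(x)\|\le\|G^{(j)}\|_1\|f\|,\qquad x\in\R.
\end{equation}

Let $\Sigma$ be the set of sequences $\sigma=\{\mu_n\}_{n=1}^\infty$ of points of $\Lam$ satisfying \eqref{eq:sparse}. It is a nonempty closed subset of $\Lam^\N$, where $\Lam$ is discrete. So $\Om=\cC\times\Sigma$ is completely metrizable. Every nonempty open subset of $\Om$ contains a \emph{basic set}, consisting of all $(f,\sigma)$ such that $\|f-f_0\|<\eta_0$ and $\sigma$ has a given initial segment. Here $f_0\in\cC_0$ and $0<\eta_0<1$.

\begin{lem}\label{lem:ins}
Fix an initial segment of a sequence in $\Sigma$, positive integers $m_1<\dots<m_q$, and $C>0$. If $\nu$ is large enough, then any points $\lam^{(i)}\in\Lam$ with $|\lam^{(i)}-\nu m_i|\le C$, $1\le i\le q$, all belong to one sequence in $\Sigma$ with that initial segment.
\end{lem}

\begin{proof}
Choose $\theta>0$ with $m_{i+1}/m_i>1+2\theta$ for all $i<q$. Prolong the segment to a length $l$ such that $\eps_n<\theta$ for $n\ge l$. For large $\nu$ the points $\lam^{(i)}$ can then be appended without violating \eqref{eq:sparse}. The sequence can be continued because $\Lam$ is unbounded.
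\end{proof}

For $\omega=(f,\sigma)\in\Om$ let $X_\omega$ be the closed span of the vectors $\Phi_f(\mu_n)$, $n\ge1$. Our goal is to find $\omega$ with $X_\omega=X$. Put
\[
\Om(x,j)=\{\omega\in\Om : \Phi_f^{(j)}(x)\in X_\omega\}.
\]
The function $\omega\mapsto\dist(\Phi_f^{(j)}(x),X_\omega)$ is an infimum of continuous functions. Hence $\Om(x,j)$ is residual as soon as this function takes arbitrarily small values on each basic set. Define $Z(x)\in\{0,1,\dots,\infty\}$ as the least $j\ge0$ for which $\Om(x,j)$ is not residual, with $Z(x)=\infty$ if there is no such $j$.

\begin{lem}\label{lem:inf}
If $\sum_{x\in I}Z(x)=\infty$ for a bounded interval $I$, then $X_\omega=X$ for some $\omega$.
\end{lem}

\begin{proof}
Consider the set of $f\in\cC$ such that all real translates of $G*f$ together span $X$. It is a $G_\delta$ set, as $X$ is separable. It is dense, because it contains $f_0+\eps G$ for all $f_0\in\cC_0$ and $\eps>0$. Indeed, a tempered distribution that annihilates all translates of a Schwartz function with nonvanishing Fourier transform is zero.

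Choose a countable $I_0\subset I$ with $\sum_{I_0}Z=\infty$. By Baire's theorem there is $\omega=(f,\sigma)$, with $f$ in the above set, lying in all $\Om(x,j)$ with $x\in I_0$ and $j<Z(x)$. If $\psi\in X^*$ annihilates $X_\omega$, then the entire function $\psi\circ\Phi_f$ has infinitely many zeros in $I$, counted with multiplicity. So it vanishes identically, and $\psi=0$.
\end{proof}

From now on we assume that $Z$ has a finite sum over each bounded interval. Theorem~\ref{thm:X} will be proved once we reach a contradiction.

\subsection{}
The set $\Theta=(\Lam\cup\{Z\ne0\})+\Z$ is countable. Let $\cY$ be the space of triples $(\Gam,Y,\theta)$, where $\Gam\in\cD$, and $Y:\R\to\{0,1,\dots,\infty\}$ and $\theta:\R\to\{0,1\}$ vanish off $\Theta$. With weak convergence in the first entry and pointwise convergence in the others, $\cY$ is compact and metrizable. We consider the profiles $(\Gam_c,Z_c,\theta_c)_{c\in\N}$ of the map
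\[
\chi(t)=\bigl(\Lam-t,\ Z(\cdot+t),\ \mathbf 1_\Lam(\cdot+t)\bigr),\qquad t\in\N.
\]

Let $L$ be an integer bounding the gaps of $\Lam$. Each $\Gam_c$ is a limit of sets $\Lam-t$ with $t\to+\infty$, so it is unbounded in both directions and has gaps at most $L$. By (A) and Section~\ref{sec:weak}, these gaps are integers. Thus
\[
\Gam_c\subset\Z+\tau_c
\]
for some $\tau_c$, and $w_c=e^{2\pi i\tau_c}$ depends continuously on the profile.

For $R\in\N$ fix $G_R\in\cS$ such that $\ft G_R=\ft G$ on $[-R,R]$ and $\supp\ft G_R\subset[-R-1,R+1]$. Let $\cB_R$ be the closed span in $L^1(\R)$ of the translates of $G_R$. Each profile determines the subsets
\begin{equation}\label{eq:Vc}
V_c=\{T_xG_R : x\in\Gam_c\}\subset\cB_R.
\end{equation}

\begin{lem}\label{lem:R}
There is $R$ such that the family \eqref{eq:Vc} is not $h$-complete for any profile and any $h>0$.
\end{lem}

\begin{proof}
Suppose not. Take $x\in\R$, a basic set, and $0<\eta<\eta_0$. Choose $R$ with $\supp\ft f_0\subset[-R,R]$, and a profile for which \eqref{eq:Vc} is $h$-complete for some $h$. Lemma~\ref{lem:app} with $b=T_xG_R$ gives $K$, $a_k$ and $v_k=T_{x_k}G_R$, where $x_k\in\Gam_{c(k)}$.

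Let $\eps>0$. By \eqref{eq:prof} there is $\xi$ such that, for arbitrarily large $\nu$, each $x_k+\nu k\cdot\xi$ is within $\eps$ of a point $\lam^{(k)}\in\Lam$. By Lemma~\ref{lem:ins} we can fix $\nu$ so that these points lie in one $\sigma\in\Sigma$ with the prescribed initial segment. Let $f$ be given by Lemma~\ref{lem:app} for the vector $\nu\xi$. Then $(f,\sigma)$ belongs to the basic set. Since $G_R*f=G*f$, we get from \eqref{eq:app} and \eqref{eq:der}
\[
\Bigl\|\Phi_f(x)-\sum_{k\in K}a_k\Phi_f(\lam^{(k)})\Bigr\|
\le\eta+\eps\|G'\|_1(\|f_0\|+1)\sum_{k\in K}|a_k|.
\]
This is less than $2\eta$ for small $\eps$. So $Z(x)\ge1$ for every real $x$, contrary to our assumption.
\end{proof}

\begin{lem}\label{lem:coset}
There are a profile, a number $\tau$ and a set $J\subset\N$ of positive upper density such that $\Gam_c\subset\Z+\tau$ for all $c\in J$.
\end{lem}

\begin{proof}
Fix $R$ as in Lemma~\ref{lem:R}. Given any profile and $h>0$, let $F:\C\to\cB_R^*$ be a nonzero function witnessing the failure of $h$-completeness. Put
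\[
H(x,z)=\kappa(x)\prod_{l=0}^{L-1}\langle F(z),T_{x+l}G_R\rangle .
\]
For fixed $z$, the functional $F(z)$ is represented by a bounded function. So each factor of the product is a bounded function of $x$ with spectrum in $[-R-1,R+1]$. It follows that $H(\cdot,z)$ is a Schwartz function with spectrum in $[-D,D]$, where $D=L(R+1)+1$. If $F(z)\ne0$, then $H(\cdot,z)$ is a product of nonzero analytic functions, and is therefore nonzero.

Hence we can choose $t\in[0,1)$ such that the functions
\[
E_j(z)=\int_\R H(x,z)e^{-2\pi i(t+j)x}dx,\qquad j\in\Z,
\]
are not all zero. They belong to $B_{Lh}$ and vanish for $|j|>D$.

Among any $L$ consecutive points of $\Z+\tau_c$ there is a point of $\Gam_c$. So $H(\cdot,c)$ vanishes on all of $\Z+\tau_c$, and Poisson's formula gives
\[
\sum_{|j|\le D}E_j(c)\,w_c^{\,j}=\sum_{x\in\Z+\tau_c}H(x,c)e^{-2\pi itx}=0,\qquad c\in\N.
\]
Thus $(w_c)$ has a relation of degree $2D$ and type $Lh$, where $h$ is arbitrary. By Lemma~\ref{lem:prof}, the set of all sequences $(w_c)$ arising from profiles satisfies the hypotheses of Lemma~\ref{lem:liou}, which gives the assertion.
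\end{proof}

\subsection{Proof of Theorem~\ref{thm:X}}
Fix the profile, $\tau$ and $J$ from Lemma~\ref{lem:coset}, and let $s$ be given by (B).

\subsubsection{}
Among all sets of $(s+1)L$ consecutive points of $\Z+\tau$, choose a set $W$ with the least sum $\sum_WZ$. Every $W+t$, $t\in\N$, is a set of the same kind, so passing to the limit we get
\begin{equation}\label{eq:min}
\sum_{x\in W}Z_c(x)\ge\sum_{x\in W}Z(x),\qquad c\in\N.
\end{equation}

Let $c\in J$. Then $W$ contains $s+1$ consecutive points of $\Gam_c$. If $\theta_c$ were equal to $1$ at all of them, then for a set of $t$ of positive upper density their translates by $t$ would be consecutive terms of $\Lam$. By Section~\ref{sec:weak} this contradicts (B). So $\theta_c$ vanishes somewhere on $W\cap\Gam_c$.

By \eqref{eq:min}, either $Z_c>Z$ somewhere on $W$, or $Z_c=Z$ on $W$. Hence there is $x\in W$ such that
\begin{equation}\label{eq:alt}
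Z_c(x)>Z(x),\qquad\text{or else}\qquad Z_c(x)=Z(x),\ \ x\in\Gam_c,\ \ \theta_c(x)=0.
\end{equation}
Since $W$ is finite, we may shrink $J$, keeping its upper density positive, so that the same $x$ serves for all $c\in J$. Put $j=Z(x)$. We show that $\Om(x,j)$ is residual, which contradicts the definition of $Z(x)$.

\subsubsection{}
Take a basic set and $0<\eta<\eta_0$. Let $b=(-1)^jT_xG^{(j)}$, so that $b*f=\Phi_f^{(j)}(x)$. Apply Lemma~\ref{lem:app} in the span of $b$, with $V_c=\{b\}$ for $c\in J$ and $V_c=\emptyset$ otherwise. We obtain $K$ and $a_k$, with $c(k)\in J$ for all $k\in K$.

Let $\eps>0$. By \eqref{eq:prof} and \eqref{eq:alt} there is $\xi$ such that, for arbitrarily large $\nu$, each point $z_k=x+\nu k\cdot\xi$, $k\in K$, is of one of two kinds:
\begin{enumerate}
\item[(a)] $Z(z_k)>j$;
\item[(b)] $Z(z_k)=j$, and there is $\lam^{(k)}\in\Lam$ with $0<|\lam^{(k)}-z_k|<\eps$.
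\end{enumerate}
Fix a large such $\nu$. Consider the pairs $(f,\sigma)$ in the basic set such that $\sigma$ contains all the points $\lam^{(k)}$ and
\begin{equation}\label{eq:last}
\Bigl\|\Phi_f^{(j)}(x)-\sum_{k\in K}a_k\Phi_f^{(j)}(z_k)\Bigr\|<\eta .
\end{equation}
They form an open set, which is nonempty by Lemma~\ref{lem:ins} and by Lemma~\ref{lem:app} applied to $\nu\xi$. So it contains a pair $\omega=(f,\sigma)$ lying in all the residual sets $\Om(z_k,i)$ with $k\in K$ and $i<Z(z_k)$.

In case (a) we have $\Phi_f^{(j)}(z_k)\in X_\omega$. In case (b), write $\alpha=\lam^{(k)}-z_k$ and use Taylor's formula:
\[
\Bigl\|\Phi_f(\lam^{(k)})-\sum_{i=0}^{j}\frac{\alpha^i}{i!}\Phi_f^{(i)}(z_k)\Bigr\|
\le\frac{|\alpha|^{j+1}}{(j+1)!}\,M,\qquad M=\|G^{(j+1)}\|_1(\|f_0\|+1).
\]
The vector $\Phi_f(\lam^{(k)})$ and the terms with $i<j$ belong to $X_\omega$. Dividing by $\alpha^j/j!\ne0$, we get $\dist(\Phi_f^{(j)}(z_k),X_\omega)\le\eps M$. Together with \eqref{eq:last} this yields
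\[
\dist(\Phi_f^{(j)}(x),X_\omega)\le\eta+\eps M\sum_{k\in K}|a_k|.
\]
As $M$ and $a_k$ do not depend on $\eps$, the right hand side is less than $2\eta$ for small $\eps$. So $\Om(x,j)$ is residual, and Theorem~\ref{thm:X} is proved. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
Let $X$ be the closure of $\cS$ in the Banach space of functions with finite norm $\|f\|_\infty+\sum_{k\ge1}2^{-k}\|f\|_{1+1/k}$. Condition \eqref{eq:adm} follows from $\|f\|_p\le\|f\|_1^{1/p}\|f\|_\infty^{1-1/p}$ by dominated convergence, so $X$ is admissible. It is continuously and densely embedded in every $L^p(\R)$, $1<p<\infty$. Hence the system given by Theorem~\ref{thm:X} is complete in all these spaces. \qed

\subsection{Remarks}\label{sec:rem}
1. Let $X$ be a rearrangement invariant Banach function space on $\R$ in which $\cS$ is dense, and let $\varphi(s)=\|\mathbf 1_{[0,s]}\|_X$. We use standard facts from \cite[Chapter 2]{BS88}. The ratio $\varphi(s)/s$ decreases to a limit $a\ge0$. If $\|f\|_1\le1$ and $\|f\|_\infty\le1/s$, then $\|f\|_X\le\varphi(s)/s$ by the Hardy--Littlewood--P\'olya principle. So $X$ is admissible if $a=0$.

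If $a>0$, then $\int_E|f|\le\|f\|_X|E|/\varphi(|E|)\le\|f\|_X/a$ whenever $0<|E|<\infty$. So $X$ is continuously and densely embedded in $L^1(\R)$, and by \cite{BOU06} no Delone sequence admits a generator in $X$. Thus a sequence as in Theorem~\ref{thm:main} admits a generator in $X$ if and only if $X\not\subset L^1(\R)$.

2. The function $g$ in Theorem~\ref{thm:main} cannot in general be integrable. This is so already for sequences of the form \eqref{eq:ai}, see \cite{OU04}.

\section{Sequences with slowly growing gaps}\label{sec:sharp}

\subsection{}
Write $e_x(t)=e^{2\pi ixt}$. Let $L^0$ be the space of measurable functions on $\R$, with convergence in measure on bounded intervals, and let $\cM(\Lam)$ be the closed span of $\{e_\lam\}$, $\lam\in\Lam$, in $L^0$. The following is a convenient form of a familiar reduction, cf.\ \cite[Lecture 11]{OU16}.

\begin{lem}\label{lem:L0}
A set $\Lam$ is $2$-generating if and only if $\cM(\Lam)=L^0$.
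\end{lem}

\begin{proof}
By Plancherel's theorem, $\Lam$ is $2$-generating if and only if $\{we_\lam\}$ is complete in $L^2(\R)$ for some $w\in L^2(\R)$. Such a $w$ is nonzero a.e., so division by $w$ is a homeomorphism of $L^0$. Since $L^2(\R)$ is dense in $L^0$, we get $\cM(\Lam)=L^0$.

Conversely, let $\cM(\Lam)=L^0$, and let $\psi,w\in L^2(\R)$ with $w\ne0$ a.e. Take linear combinations $P_k$ of the $e_\lam$ tending to $\psi/w$ a.e. Let $w_k=w$ where $|P_k-\psi/w|\le1$, and $w_k=0$ elsewhere. By dominated convergence, $w_k\to w$ and $w_kP_k\to\psi$ in $L^2(\R)$. So for each $\eta>0$, the open set of those $w\in L^2(\R)$ for which $\psi$ is at distance less than $\eta$ from the span of $\{we_\lam\}$ is dense. It remains to apply Baire's theorem, with $\psi$ running over a countable dense set.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}
Choose powers of two $q_n\to\infty$ with $2\le q_n\le L_n$. Let $m_1=2$, and let $m_{n+1}$ be the least multiple of $q_n$ exceeding $m_n$. Then $2\le m_{n+1}-m_n\le L_n$, and each power of two divides all but finitely many $m_n$.

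We claim that there are constants $C_n$ such that, for every finite sum $P_0=\sum c_ne_{m_n}$ and every measurable $S\subset\T$ with $|S|\ge3/4$,
\begin{equation}\label{eq:coef}
|c_n|\le C_n\sup_S|P_0|.
\end{equation}
Indeed, fix a power of two $q>m_n$. The polynomial $P_0(t+1/q)-P_0(t)$ lies in the finite-dimensional span of those $e_{m_i}$ with $q\nmid m_i$. It is bounded by $2\sup_S|P_0|$ on a set of measure at least $1/2$. Therefore its coefficients are at most a constant times $\sup_S|P_0|$. Otherwise, normalizing and passing to a limit, we would get a nonzero polynomial vanishing on a set of positive measure. Its coefficient at $e_{m_n}$ is $c_n(e^{2\pi im_n/q}-1)$, and \eqref{eq:coef} follows.

Let $\alpha_n$ decrease strictly to zero, so fast that $2\pi\sum C_n\alpha_n\le1/2$, and put $\lam_n=m_n+\alpha_n$. Suppose that this sequence is $2$-generating. By Lemma~\ref{lem:L0} there are a finite sum $P=\sum c_ne_{\lam_n}$ and a set $S\subset[0,1]$, $|S|\ge3/4$, such that
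\begin{equation}\label{eq:jump}
|P(t)|\le\tfrac14,\qquad |P(t+1)-1|\le\tfrac14,\qquad t\in S.
\end{equation}
Put $\Delta=2\pi\sum|c_n|\alpha_n$ and $P_0=\sum c_ne_{m_n}$. Then $|P-P_0|\le\Delta$ on $[0,1]$, so \eqref{eq:coef} gives $|c_n|\le C_n(\frac14+\Delta)$. Hence $\Delta\le\frac12(\frac14+\Delta)$, that is, $\Delta\le\frac14$. But $|P(t+1)-P(t)|\le\Delta$ for all $t$, which contradicts \eqref{eq:jump}. So the sequence is not $2$-generating, and hence not $p$-generating for any $p\le2$. \qed

\section{Perturbations of an arbitrary Delone sequence}\label{sec:two}

\subsection{}
For $p=2$ one can make do with the frequencies $k$ for which $c(k)=1$. The reason is the recurrence of a simple analytic martingale (for this notion see \cite{Edg86}).

\begin{lem}\label{lem:mart}
For every $0<\eta<1$ there are $n$, a finite set $K\subset\Z^n_+$ and scalars $a_k$, $k\in K$, vanishing unless $c(k)=1$, with the following property. If $\xi\in\N^n$ and $k\cdot\xi>0$ for all $k\in K$, then $|1-\sum a_ke_{k\cdot\xi}|<\eta$ outside a subset of $\T$ of measure less than $\eta$.
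\end{lem}

\begin{proof}
Let $t_1,t_2,\dots$ be independent and uniformly distributed on $\T$, and let $f_j=\prod_{l\le j}(1-e^{2\pi it_l})$, $f_0=1$. Then $\log|f_j|$ is a nondegenerate random walk with mean zero and finite variance. So the first time $N$ at which $|f_N|<\eta/2$ is finite almost surely. Choose $n$ such that $N>n$ with probability less than $\eta/2$. We have
\[
f_{\min(n,N)}=1-\sum_{j=1}^n e^{2\pi it_j}f_{j-1}\mathbf 1_{\{N\ge j\}}.
\]
The bounded function $f_{j-1}\mathbf 1_{\{N\ge j\}}$ depends only on $t_1,\dots,t_{j-1}$. Approximate it in measure by a trigonometric polynomial in these variables. We get a polynomial $Q$ on $\T^n$, whose frequencies satisfy $c(k)=1$, such that the closed set $\{|1-Q|\ge\eta\}$ has measure less than $\eta$.

The indicator function of this set is majorized by a trigonometric polynomial $Q_1$ with integral less than $\eta$. Let $K$ consist of the frequencies of $Q$ and $Q_1$ lying in $\Z^n_+$, and let $a_k$ be the coefficients of $Q$. For $\xi$ as in the statement we have $\int_0^1Q_1(t\xi)dt=\int_{\T^n}Q_1<\eta$, which proves the lemma.
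\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}
We use the space $\beta\N$ of ultrafilters on $\N$, with the operation defined by: $C\in u+v$ if and only if $\{s:C-s\in v\}\in u$. By the Ellis--Numakura lemma, every nonempty closed subsemigroup of $\beta\N$ contains an idempotent. For $\Gam\in\cD$ let $u\Gam$ be the limit of $\Gam-s$ along $u$. Then $(u+v)\Gam=u(v\Gam)$. For these facts see \cite{HS12}.

\subsubsection{}
After discarding finitely many terms, both $\Lam=\{\lam_n\}$ and $\Lam'=\{\lam_n+\alpha_n\}$ are Delone sequences, and we take a common $r_0$ for them. Suppose that neither is $2$-generating.

We now let $Z(x)$ denote the least $j\ge0$ with $t^je_x(t)\notin\cM(\Lam)$, or $\infty$ if there is none, and write $Z(I)=\sum_{x\in I}Z(x)$. Clearly $Z\ge1$ on $\Lam$. We have $Z(I)<\infty$ for bounded $I$. Otherwise, by the uniqueness theorem for entire functions, the system $t^je_x$, $j<Z(x)$, would be complete in $L^2$ on every bounded interval, contrary to Lemma~\ref{lem:L0}. Define $Z'$ in the same way for $\Lam'$.

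Call $C\subset\N$ \emph{large} if for every $n$ and every finite $K\subset\Z^n_+$ there is $\xi\in\N^n$ such that the numbers $k\cdot\xi$, $k\in K$, are positive, and those with $c(k)=1$ lie in $C$. Large sets are infinite. By Lemma~\ref{lem:ramsey}, $\N$ is not a finite union of sets which are not large. Hence there is a nonprincipal ultrafilter $v$ consisting of large sets.

\subsubsection{}
We claim that $u=v$ satisfies
\begin{equation}\label{eq:mono}
\{s\in\N : Z(I+s)\le Z(I)\}\in u\qquad\text{for every compact interval $I$.}
\end{equation}
Suppose this fails for some $I$. For each $s$ in a member of $v$, choose $Z(I)+1$ points of $I+s$, each point $y$ being used at most $Z(y)$ times. Subtract $s$ from them and pass to the limit along $v$. Some $x\in I$ occurs among the limits more than $j=Z(x)$ times. So for each $\eps>0$ the set
\[
C_\eps=\{s\in\N : Z([x+s-\eps,x+s+\eps])\ge j+1\}
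\]
belongs to $v$, and is therefore large.

For $s\in C_\eps$, take the divided difference of $y\mapsto e_y$ at $j+1$ nodes in $[x+s-\eps,x+s+\eps]$, each node $y$ repeated at most $Z(y)$ times. It belongs to $\cM(\Lam)$. By the Hermite--Genocchi formula it equals $(2\pi it)^j/j!$ times an average of the functions $e_y(t)$ with $|y-x-s|\le\eps$. Thus $\cM(\Lam)$ contains a function that differs from $t^je_{x+s}(t)$ by at most $2\pi\eps|t|^{j+1}$.

Take $K$ and $a_k$ from Lemma~\ref{lem:mart}, and then $\xi$ from the largeness of $C_\eps$. We see that $\cM(\Lam)$ contains a function that differs from $t^je_x(t)\sum a_ke_{k\cdot\xi}(t)$ by at most $2\pi\eps|t|^{j+1}\sum|a_k|$. Choosing first $\eta$ and then $\eps$ small, we conclude that $t^je_x\in\cM(\Lam)$. This contradicts $j=Z(x)$, and the claim is proved. The same argument applies to $Z'$.

\subsubsection{}
The nonprincipal ultrafilters satisfying \eqref{eq:mono} for both $Z$ and $Z'$ thus form a nonempty closed set. It is a semigroup, as one sees by applying \eqref{eq:mono} to $I$ and to the intervals $I+s$. Let $u$ be an idempotent in it. Since $\alpha_n\to0$, the sets $u\Lam$ and $u\Lam'$ coincide. Denote this set by $\Gam$.

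The points of $\Gam$ are $r_0$-separated and $0\ne\alpha_n\to0$. So for large $n$ at least one of $\lam_n$, $\lam_n+\alpha_n$ lies outside $\Gam$. The union of $\Lam\setminus\Gam$ and $\Lam'\setminus\Gam$ therefore has bounded gaps, and one of these two sets has a nonempty limit along $u$. By symmetry we may assume that $E=u(\Lam\setminus\Gam)$ is nonempty. We have $E\subset\Gam$, and $uE=E$ because $u$ is an idempotent.

Choose $x\in E$ with the least value of $Z(x)$, and a nondegenerate compact interval $I$ centered at $x$ with $Z(I)=Z(x)$. For all $s$ in some member of $u$, the interval $I+s$ contains both a point of $E$ and a point of $\Lam\setminus\Gam$. These two points are different, so $Z(I+s)\ge Z(x)+1$. This contradicts \eqref{eq:mono} and completes the proof. \qed

\begin{thebibliography}{FOSZ14}

\bibitem[AO96]{AO96}
A. Atzmon, A. Olevskii, Completeness of integer translates in function spaces on $\R$. J. Approx. Theory \textbf{87} (1996), 291--327.

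\bibitem[BS88]{BS88}
C. Bennett, R. Sharpley, Interpolation of operators. Academic Press, 1988.

\bibitem[Beu51]{Beu51}
A. Beurling, On a closure problem. Ark. Mat. \textbf{1} (1951), 301--303.

\bibitem[BOU06]{BOU06}
J. Bruna, A. Olevskii, A. Ulanovskii, Completeness in $L^1(\R)$ of discrete translates. Rev. Mat. Iberoam. \textbf{22} (2006), 1--16.

\bibitem[Deu73]{Deu73}
W. Deuber, Partitionen und lineare Gleichungssysteme. Math. Z. \textbf{133} (1973), 109--123.

\bibitem[Edg86]{Edg86}
G. A. Edgar, Analytic martingale convergence. J. Funct. Anal. \textbf{69} (1986), 268--280.

\bibitem[FLT26]{FLT26}
D. Freeman, L. Liehr, M. A. Taylor, Structured coordinate systems in $L^p(\R)$. arXiv:2610.18709.

\bibitem[FOSZ14]{FOSZ14}
D. Freeman, E. Odell, Th. Schlumprecht, A. Zs\'ak, Unconditional structures of translates for $L_p(\R^d)$. Israel J. Math. \textbf{203} (2014), 189--209.

\bibitem[HS12]{HS12}
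N. Hindman, D. Strauss, Algebra in the Stone--\v Cech compactification, Second edition. De Gruyter, 2012.

\bibitem[Lev25]{Lev25}
N. Lev, Completeness of uniformly discrete translates in $L^p(\R)$. J. Anal. Math. \textbf{155} (2025), 391--400.

\bibitem[LO11]{LO11}
N. Lev, A. Olevskii, Wiener's `closure of translates' problem and Piatetski-Shapiro's uniqueness phenomenon. Ann. of Math. (2) \textbf{174} (2011), 519--541.

\bibitem[LT25]{LT25}
N. Lev, A. Tselishchev, Completeness of sparse, almost integer and finite local complexity sequences of translates in $L^p(\R)$. arXiv:2502.10041.

\bibitem[NO09]{NO09}
S. Nitzan, A. Olevskii, Quasi-frames of translates. C. R. Math. Acad. Sci. Paris \textbf{347} (2009), 739--742.

\bibitem[Ole97]{Ole97}
A. Olevskii, Completeness in $L^2(\R)$ of almost integer translates. C. R. Acad. Sci. Paris S\'er. I Math. \textbf{324} (1997), 987--991.

\bibitem[Ole98]{Ole98}
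A. Olevskii, Approximation by translates in $L^2(\R)$. Real Anal. Exchange \textbf{24} (1998/99), 43--44.

\bibitem[OU04]{OU04}
A. Olevskii, A. Ulanovskii, Almost integer translates. Do nice generators exist? J. Fourier Anal. Appl. \textbf{10} (2004), 93--104.

\bibitem[OU16]{OU16}
A. Olevskii, A. Ulanovskii, Functions with disconnected spectrum: sampling, interpolation, translates. American Mathematical Society, 2016.

\bibitem[OU18a]{OU18a}
A. Olevskii, A. Ulanovskii, Discrete translates in $L^p(\R)$. Bull. Lond. Math. Soc. \textbf{50} (2018), 561--568.

\bibitem[OU18b]{OU18b}
A. Olevskii, A. Ulanovskii, Discrete translates in function spaces. Anal. Math. \textbf{44} (2018), 251--261.

\bibitem[Wie32]{Wie32}
N. Wiener, Tauberian theorems. Ann. of Math. (2) \textbf{33} (1932), 1--100.

\end{thebibliography}
\end{document}
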